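\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\TV}{\mathsf{d}_{\mathrm{TV}}}
\newcommand{\KL}{\mathsf{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Win}{W^{\mathrm{in}}}
\newcommand{\wout}{w^{\mathrm{out}}}

\title{\bf Adaptive Gaussian approximation in total variation with applications to the training of wide neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the relative entropy between the outcomes of adaptively chosen linear measurements of a vector with independent coordinates and the outcomes obtained when the vector is Gaussian. The rule that chooses the measurements need only be measurable. We use the bound to determine when the law of the initial weights affects the training of a wide neural network. Consider a deep ReLU network of width $n$, trained by one pass of stochastic gradient descent over a fixed sample. If the hidden weights are uniform or truncated normal, the joint law of all pre-activations, backpropagated signals and weight updates is within total variation distance $O(n^{-1/2}\log^3n)$ of its law for Gaussian weights. The power of $n$ is optimal, and for skewed weights the distance does not tend to zero. When the passes are bounded and noisy, universality in total variation holds for symmetric sub-Gaussian weights, every activation and every first-order optimizer, up to $o(n^{1/3})$ passes. This range cannot be enlarged in general. We also prove universality for all Lipschitz first-order methods with delocalized iterates, whether or not they act coordinate-wise.
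\end{abstract}

\tableofcontents

\section{Introduction}

At initialization, a wide neural network is close to a Gaussian random field that depends on the law of the hidden weights only through their variance \citep{Neal,Hanin}. \citet{BGRS} bounded the error of this approximation for general weights, in the Wasserstein metric of the sup-norm. Further quantitative results are due to \citet{FHMNP}, \citet{BR}, \citet{Celli} and \citet{GKR}, among others. The first motivation given by \citet{BGRS} is a question of \citet{GY}: does the law of the initial weights matter once the network is \emph{trained}? This paper gives a quantitative answer.

Training changes the problem, because each initial matrix is multiplied repeatedly, on both sides, by vectors that depend on it. For Gaussian matrices this dependence can be removed by conditioning \citep{Bolthausen,BM}. For other matrices, the usual methods differentiate the algorithm with respect to the matrix, or approximate it by polynomials. They need regular nonlinearities, and their errors typically grow at least exponentially in the number of steps. Backpropagation through a ReLU unit is not even continuous.

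Our approach does not analyze the algorithm. We view training as a sequence of linear measurements of the initial weights, and we compare the laws of the outcomes. Once the outcomes are fixed, so are the measurements that produced them. In the presence of Gaussian noise, the log-likelihood is then a quadratic function of the weights, however the measurements were chosen. This leads to bounds in total variation, which cover every statistic of every neuron at once.

Section~\ref{sec:master} states the general bounds, and Section~\ref{sec:app} applies them to networks.

\subsection{Bounds for adaptive Gaussian approximation}\label{sec:master}

We write $|\cdot|$ for the Euclidean norm, $\KL$ for relative entropy, $\TV$ for total variation distance and $\gamma$ for the law $N(0,1)$. The constants $c,C>0$ may change from line to line. For an integer $r\ge2$, we call a law $\nu$ on $\R$ \emph{$r$-matched} if its first $r$ moments agree with those of $\gamma$ and $\int e^{x^2/\kappa^2}\nu(dx)\le2$ for some $\kappa$, its \emph{sub-Gaussian constant}. Every symmetric sub-Gaussian law of unit variance is $3$-matched.

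Let $v\in\R^N$ have independent coordinates with laws $\nu_1,\dots,\nu_N$. Let $g\in\R^{N'}$ be a standard Gaussian vector and let $\omega$ be a random seed, with $v,g,\omega$ independent. For $t=1,\dots,K$, a \emph{procedure} chooses $(a_t,c_t)\in\R^N\times\R^{N'}$ as a measurable function of $\omega,y_1,\dots,y_{t-1}$, and receives the answer
\[
y_t=\ip{a_t}{v}+\ip{c_t}{g}.
\]
Let $\PP_\nu$ be the law of the \emph{transcript} $(\omega,y_1,\dots,y_K)$, and let $\PP_\gamma$ be its law when $v$ is standard Gaussian. The \emph{exposure} of coordinate $i$ is
\begin{equation}\label{eq:exposure}
Q_i=\inf\bigl\{|h|^2:\ \ip{c_t}{h}=a_{t,i}\text{ for all }t\le K\bigr\}\in[0,\infty].
\end{equation}
This is the squared Cameron--Martin norm of the smallest shift of $g$ that imitates a unit shift of $v_i$. If each answer carries its own standard normal noise, then $Q_i=\sum_ta_{t,i}^2$.

The bound is expressed through a one-dimensional quantity. For independent $X\sim\nu$ and $Z\sim\gamma$, put
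\begin{equation}\label{eq:Psi}
\Psi_\nu(\theta)=\E\Bigl[\bigl((1+\theta)\,\E[X\mid\zeta]-\zeta\bigr)^2\Bigr],\qquad \zeta=\theta X+\sqrt\theta Z .
\end{equation}
It measures the gap between the best estimator of $X$ from $\zeta$ and the best linear one, and it vanishes for $\nu=\gamma$.

\begin{theorem}[Master Theorem]\label{thm:master}
Suppose that each $\nu_i$ has mean zero and variance one.
\begin{itemize}
\item[(i)] If $Q_i\le\theta_i<\infty$ for all $i$, whatever the seed and the answers, then
\[
\KL(\PP_\nu\,\|\,\PP_\gamma)\le\frac12\sum_{i=1}^N\Psi_{\nu_i}(\theta_i).
\]
\item[(ii)] If each $\nu_i$ is $r$-matched with sub-Gaussian constant $\kappa$, then $\Psi_{\nu_i}(\theta)\le C\theta^r$ for all $\theta>0$. Moreover, for every procedure and every $\theta>0$,
\[
\TV(\PP_\nu,\PP_\gamma)\le C\sqrt{N\theta^r}+\PP_\gamma\Bigl(\max_iQ_i>\theta\Bigr).
\]
The constant $C$ depends only on $r$ and $\kappa$.
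\end{itemize}
\end{theorem}

The number of measurements does not appear, and the last term involves only the Gaussian model. In our applications $N$ is of order $n^2$ and $\theta$ is about $1/n$, so three matched moments give a bound of about $n^{-1/2}$.

The proof has two parts. The Gaussian logarithmic Sobolev inequality bounds the entropy produced by each answer in terms of the gap between the Bayes estimator of $v$ and the linear one. Suitably normalized, this gap is a martingale, and the bounds telescope to its terminal second moment. We then reveal all coordinates of $v$ but one, which turns the adaptive experiment into the scalar experiment of~\eqref{eq:Psi}.

Some noise is necessary for discrete laws, since one exact measurement would identify the law as discrete. For laws with a density, no noise is needed. We call a density \emph{piecewise continuous} if it is continuous outside a finite set.

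\begin{theorem}\label{thm:exact}
Let $w\in\R^N$, $N\ge2$, have i.i.d.\ coordinates whose law $\mu$ is $r$-matched and has a piecewise continuous density. Suppose that a procedure chooses $u_1,\dots,u_K$ adaptively and receives the exact values $\ip{u_t}{w}$. Let $P$ be the orthogonal projection onto the span of the $u_t$. Then, for $\theta\ge1/N$,
\[
\TV(\PP_\mu,\PP_\gamma)\le C\sqrt{N(\theta\log N)^r}+\PP_\gamma\Bigl(\max_iP_{ii}>\theta\Bigr),
\]
where $C$ depends only on $\mu$ and $r$.
\end{theorem}

\subsection{Application to the training of wide neural networks}\label{sec:app}

Let $\sigma(u)=\max(u,0)$ and $\sigma'=1_{(0,\infty)}$. For $x$ in the unit sphere $\mathcal S^d\subset\R^{d+1}$, $d\ge1$, put $\bar x=(x,1)$. A network with $L\ge2$ hidden layers of width $n$ is defined by
\[
F^{(1)}=\Win\bar x,\qquad F^{(\ell+1)}=n^{-1/2}W^{(\ell)}\sigma(F^{(\ell)})\quad(1\le\ell<L),\qquad f=n^{-1}\ip{\wout}{\sigma(F^{(L)})}.
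\]
With $\circ$ denoting the coordinate-wise product, backpropagation computes
\[
q^{(L)}=\wout,\qquad \delta^{(\ell)}=\sigma'(F^{(\ell)})\circ q^{(\ell)},\qquad q^{(\ell)}=n^{-1/2}(W^{(\ell)})^\top\delta^{(\ell+1)}\quad(1\le \ell<L).
\]
Let $\Theta$ collect all the parameters. The blocks of $n\nabla_\Theta f$ are $\delta^{(1)}\bar x^\top$, $n^{-1/2}\delta^{(\ell+1)}\sigma(F^{(\ell)})^\top$ and $\sigma(F^{(L)})$.

Fix distinct inputs $x_1,\dots,x_T\in\mathcal S^d$. A subscript $s$ indicates evaluation at the input $x_s$ and the parameters
\begin{equation}\label{eq:sgd}
\Theta_s=\Theta_1-\sum_{t<s}\chi_{s,t}\,n\nabla_\Theta f_t,\qquad |\chi_{s,t}|\le C_0\Bigl(1+\max_{t'<s}|f_{t'}|\Bigr).
\end{equation}
Here the $\chi_{s,t}$ are measurable functions of $f_1,\dots,f_{s-1}$, which may depend on $n$. Taking $\chi_{s,t}$ to be a learning rate times the derivative of the loss at $f_t$ gives stochastic gradient descent (SGD) in the feature-learning scaling of \citet{YH}. Mini-batches, momentum, test inputs and the kernel scaling of \citet{JGH} are also special cases of~\eqref{eq:sgd}.

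All initial parameters are independent. The entries of $\Win$ and $\wout$ have a fixed sub-Gaussian law $\mu_0$ whose density is positive near zero. The entries of the hidden matrices $W^{(\ell)}$ have law $\mu$. Let $\mathbb H_\mu$ be the law of the \emph{training history}, which consists of the initial $\Win,\wout$ and all the vectors $F^{(\ell)}_s,q^{(\ell)}_s\in\R^n$, for $\ell\le L$ and $s\le T$. The history determines all predictions, gradients and weight updates.

\begin{theorem}\label{thm:relu}
Let $\mu$ be $r$-matched with a piecewise continuous density. There are constants $c,C$, not depending on $n$, such that for all large $n$,
\begin{equation}\label{eq:reluup}
\TV(\mathbb H_\mu,\mathbb H_\gamma)\le C\,n^{1-r/2}(\log n)^r .
\end{equation}
If the $(r+1)$th moments of $\mu$ and $\gamma$ differ, then also
\begin{equation}\label{eq:relulow}
\TV(\mathbb H_\mu,\mathbb H_\gamma)\ge c\,n^{1-r/2}.
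\end{equation}
If $r\ge3$, the two trained networks, with parameters $\Theta_{T+1}$, can be coupled so that their sup-norm distance on $\mathcal S^d$ tends to zero in probability.
\end{theorem}

\begin{remark}
Among these laws, the distance tends to zero if and only if $\mu$ has zero third moment. For uniform and truncated normal weights it is of order $n^{-1/2}$, up to logarithms. Every limit theorem in distribution for a statistic of the history therefore passes from Gaussian weights to these weights, with the same centering and scaling. This includes fluctuations of order $n^{-1/2}$ around the infinite-width limit, and maxima over neurons.
\end{remark}

We next allow arbitrary activations and optimizers, and a growing number of steps. Let $W^{(1)},\dots,W^{(L)}$ be independent $n\times n$ matrices, $n\ge2$, with i.i.d.\ entries of law $\mu$. A \emph{matrix--vector algorithm} requests a bounded number of products $n^{-1/2}W^{(\ell)}x$ or $n^{-1/2}(W^{(\ell)})^\top x$. Each request is a measurable function of a seed and the earlier answers. The \emph{leverage} of a subspace $U\subseteq\R^n$ is
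\[
\sup\{\|x\|_\infty^2:\ x\in U,\ |x|\le1\},
\]
which is the largest diagonal entry of the projection onto $U$. In a collection of products, the vectors applied to one side of one matrix span a subspace. The leverage of the collection is the largest leverage of these $2L$ subspaces.

\begin{theorem}\label{thm:matvec}
Let $\mu$ be $r$-matched, and let $\PP_\mu$ be the law of the transcript of a matrix--vector algorithm. The following hold with constants depending only on $\mu$ and $r$.
\begin{itemize}
\item[(a)] \emph{Noisy products.} Suppose that independent $N(0,\eta^2I)$ noise is added to each product, that each matrix is used at most $k$ times, and that $\|x\|_\infty\le M$ in every request. Then
\[
2\,\TV(\PP_\mu,\PP_\gamma)^2\le\KL(\PP_\mu\,\|\,\PP_\gamma)\le CLn^2\Bigl(\frac{kM^2}{n\eta^2}\Bigr)^r.
\]
\item[(b)] \emph{Noisy weights.} Suppose that the products are exact and are made in $T$ rounds, and that before each round independent $N(0,\eta^2)$ variables are added to the entries of the current matrices. Let $\Lambda$ be the largest leverage of a single round. Then, for $\lambda>0$,
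\[
\TV(\PP_\mu,\PP_\gamma)\le C\sqrt{Ln^2(T\lambda/\eta^2)^r}+\PP_\gamma(\Lambda>\lambda).
\]
\item[(c)] \emph{No noise.} Suppose that the products are exact and that $\mu$ has a piecewise continuous density. Let $\Lambda$ be the leverage of all the products together. Then, for $\lambda\ge1/n$,
\[
\TV(\PP_\mu,\PP_\gamma)\le C\sqrt{Ln^2(\lambda\log(Ln))^r}+\PP_\gamma(\Lambda>\lambda).
\]
\item[(d)] \emph{Optimality.} Suppose that the $(r+1)$th moments of $\mu$ and $\gamma$ differ, that $k$ is a power of two dividing $n$, and that $n/k\ge C$. There are $k$ fixed vectors in $\{\pm1\}^n$, whose span has leverage $k/n$, such that their products with one matrix satisfy
\[
\TV(\PP_\mu,\PP_\gamma)\ge c\min\Bigl\{1,\sqrt{n^2(k/n)^r}\Bigr\}.
\]
This holds both for exact products and for noisy products with $\eta=1$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:long}
Under SGD, Adam or any other optimizer that builds its updates from past gradients, the current weights have the form $W+\Delta$, where $\Delta$ is a function of the earlier passes. Training for $T$ steps with batch size $b$ is thus a matrix--vector algorithm with $k=2bT$.

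Take $r=3$. Part (a) covers training with clipped activations, clipped backpropagated signals and noise in the passes. For fixed $L,M,\eta$, the distance tends to zero as long as $bT=o(n^{1/3})$, and by (d) no larger range is valid for all algorithms. Part (b) covers Langevin training in exact arithmetic, including weights equal to $\pm1$. With batch size one, its $\Lambda$ is simply the largest ratio $\|x\|_\infty^2/|x|^2$ over the nonzero vectors used.
\end{remark}

Our last result needs no noise, no density and no third moment condition. In return it concerns stable algorithms and macroscopic statistics. Consider the iteration
\[
u_t=n^{-1/2}A_t\,\Phi_t(u_1,\dots,u_{t-1}),\qquad t=1,\dots,k,
\]
where each $A_t$ is a prescribed one of the matrices $W^{(\ell)}$ or their transposes, and $\Phi_t:\R^{n(t-1)}\to\R^n$ is $C_0$-Lipschitz, with $C_0\ge1$. Write $u=(u_1,\dots,u_k)$ and
\[
e_M(u)=n^{-1/2}\sum_{t\le k}\operatorname{dist}\bigl(\Phi_t(u_1,\dots,u_{t-1}),[-M,M]^n\bigr).
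\]

\begin{theorem}\label{thm:lip}
Let $\mu$ be $2$-matched. For every $M\ge1$ and every $n^{-1/2}$-Lipschitz function $\phi:\R^{nk}\to[0,1]$,
\[
\E_\mu\bigl|\phi(u)-\E_\gamma\phi(u)\bigr|\le C^k\Bigl(Mn^{-1/6}+\E_\gamma\min\{1,e_M(u)\}\Bigr),
\]
where $C$ depends only on $C_0$ and the sub-Gaussian constant of $\mu$.
\end{theorem}

Thus, for fixed $k$, universality holds whenever the coordinates of the vectors $\Phi_t$ are uniformly square integrable in the Gaussian model. Some such condition is necessary: if $\Phi_1$ is $\sqrt n$ times a coordinate vector, then $u_1$ is a column of $A_1$.

\subsubsection{Comparison to related works}

The closest result on training is that of \citet{GY}. They show that the infinite-width limits of empirical averages in a tensor program are universal, when the nonlinearities are smooth with polynomially bounded derivatives. This assumption excludes ReLU networks. \citet{AMT} give rates for the Gaussian process limits of tensor programs.

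For approximate message passing and related first-order methods, universality was established by \citet{BLM}, \citet{CL}, \citet{DLS} and \citet{WZF}. \citet{Han} obtains non-asymptotic entrywise results for a slowly growing number of iterations, and \citet{JP} reach polynomially many iterations for a debiased power method. Nonlinearities that do not act coordinate-wise were treated for Gaussian matrices by \citet{BMN}. \citet{LWF} prove universality for such nonlinearities when they can be approximated by polynomials with a bounded composition property. Theorem~\ref{thm:lip} makes no structural assumption of this kind.

These works concern averages over coordinates, or a few coordinates at a time. We know of no earlier universality theorem that holds in total variation for the whole trajectory, or that allows arbitrary measurable nonlinearities.

Several ingredients of the proofs are known. Entropic central limit theorems for a \emph{fixed} linear image of a product measure were proved by \citet{BG}, and the projection of scores is classical \citep{JB}. The gap in~\eqref{eq:Psi} and its behaviour for small $\theta$ are studied by \citet{GWSV}. A non-adaptive version of our martingale is used for Wasserstein bounds by \citet{FSWW} and \citet{Ruan}. Splitting off a smooth component of a law is a standard route to total variation bounds \citep{BC}, and the use of a small Gaussian component comes from random matrix theory \citep{EY}.

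\subsubsection{Future directions}

\textsl{Long training without noise:} In Theorem~\ref{thm:relu} the sample is fixed and no input is repeated. Theorem~\ref{thm:matvec}(c) reduces longer runs to a leverage bound for the Gaussian network, which we have not proved when $T$ grows.

\textsl{Rates for the trained field:} The sup-norm statement in Theorem~\ref{thm:relu} has no rate. It would be interesting to know whether the exponent can be independent of $d$.

\medskip
Section~\ref{sec:proofmaster} proves Theorem~\ref{thm:master}, and Section~\ref{sec:smooth} deduces Theorem~\ref{thm:exact}. Section~\ref{sec:matvec} proves Theorems~\ref{thm:matvec} and~\ref{thm:lip}, and Section~\ref{sec:relu} proves Theorem~\ref{thm:relu}.

\section{Proof of the master theorem}\label{sec:proofmaster}

For part (i), we condition on the seed and so assume that the procedure is deterministic.

\subsection{Reduction to independent noise}

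\begin{lemma}\label{lem:reduce}
It suffices to prove Theorem~\ref{thm:master}(i) for procedures of the form
\begin{equation}\label{eq:std}
y_t=\ip{a_t}{v}+z_t,\qquad \sum_{t\le K}a_{t,i}^2=\theta_i\quad\text{for all }i,
\end{equation}
where the $z_t$ are i.i.d.\ standard normal and independent of $v$.
\end{lemma}

\begin{proof}
Apply the Gram--Schmidt process to $c_1,c_2,\dots$, and perform the same linear operations on the $a_t$ and the $y_t$. Suppose that at some step $c_t=\sum_{s<t}\lambda_sc_s$. Since every $Q_i$ is finite, we then have $a_t=\sum_{s<t}\lambda_sa_s$, so $y_t$ is already known. In that case we measure instead a new independent standard normal variable, which we append to $g$.

This gives a procedure in which the $c_t$ are orthonormal. The original transcript is a function of the new one, and the exposures are unchanged. The minimizer in~\eqref{eq:exposure} is now $h=\sum_ta_{t,i}c_t$, so $Q_i=\sum_ta_{t,i}^2$.

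Put $z_t=\ip{c_t}{g}$. Given $v,z_1,\dots,z_{t-1}$, the vectors $c_1,\dots,c_t$ are determined. By induction on $t$, the component of $g$ orthogonal to $c_1,\dots,c_{t-1}$ is conditionally standard Gaussian on that orthogonal complement. Hence the $z_t$ are i.i.d.\ standard normal and independent of $v$.

Finally, for each $i$, append a measurement of $(\theta_i-Q_i)^{1/2}v_i$ with fresh standard normal noise. This yields~\eqref{eq:std}. By the data processing inequality, none of these changes decreases the relative entropy.
\end{proof}

\subsection{A martingale bound for the entropy}

Assume~\eqref{eq:std}, so that in particular the $a_t$ are bounded. Expectations are taken under the prior $\nu=\nu_1\otimes\dots\otimes\nu_N$. Let $\cF_t=\sigma(y_1,\dots,y_t)$ and
\[
S_t=\sum_{s\le t}a_sa_s^\top,\qquad R_t=(I+S_t)^{-1},\qquad b_t=\sum_{s\le t}y_sa_s,\qquad \xi_t=\sum_{s\le t}z_sa_s=b_t-S_tv .
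\]
Let $\varphi$ be the standard normal density. Given $v$, the density of $(y_1,\dots,y_t)$ is $\prod_{s\le t}\varphi(y_s-\ip{a_s}{v})$, where $a_s$ is a function of $y_1,\dots,y_{s-1}$. For any prior, the conditional law of $v$ given $\cF_t$ is therefore the prior reweighted by
\begin{equation}\label{eq:post}
\exp\bigl(\ip{b_t}{v}-\tfrac12\ip{v}{S_tv}\bigr).
\end{equation}
For the Gaussian prior this law is $N(R_tb_t,R_t)$.

\begin{proposition}\label{prop:entropy}
Let $V=\E[v-\xi_K\mid\cF_K]$. Then $\KL(\PP_\nu\,\|\,\PP_\gamma)\le\frac12\E|V|^2$.
\end{proposition}

\begin{proof}
Let $p_t$ and $\bar p_t$ be the conditional densities of $y_t$ given $\cF_{t-1}$ under $\PP_\nu$ and $\PP_\gamma$. The density $\bar p_t$ is normal with variance $\tau_t^2=1+\ip{a_t}{R_{t-1}a_t}$. Differentiating $p_t(y)=\E[\varphi(y-\ip{a_t}{v})\mid\cF_{t-1}]$, and likewise $\bar p_t$, gives
\[
(\log p_t)'(y_t)=\ip{a_t}{\E[v\mid\cF_t]}-y_t,\qquad (\log\bar p_t)'(y_t)=\ip{a_t}{R_tb_t}-y_t .
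\]
Put
\[
V_t=(I+S_t)\E[v\mid\cF_t]-b_t=\E[v-\xi_t\mid\cF_t].
\]
Then $(\log(p_t/\bar p_t))'(y_t)=\ip{R_ta_t}{V_t}$. The logarithmic Sobolev inequality of \citet{Gross} states that
\[
\KL(p\,\|\,\bar p)\le\frac{\tau^2}2\int\bigl((\log (p/\bar p))'\bigr)^2p
\]
for a normal density $\bar p$ of variance $\tau^2$. Together with the chain rule for relative entropy, it gives
\begin{equation}\label{eq:lsi}
\KL(\PP_\nu\,\|\,\PP_\gamma)\le\frac12\sum_{t\le K}\E\bigl[\tau_t^2\ip{R_ta_t}{V_t}^2\bigr].
\end{equation}
For $s>t$ we have $\E[z_sa_s\mid\cF_t]=0$, and therefore $V_t=\E[V\mid\cF_t]$. Since $\tau_tR_ta_t$ is $\cF_t$-measurable, Jensen's inequality allows us to replace $V_t$ by $V$ in~\eqref{eq:lsi}. The Sherman--Morrison formula gives $R_ta_t=\tau_t^{-2}R_{t-1}a_t$ and
\[
R_{t-1}-R_t=\tau_t^2(R_ta_t)(R_ta_t)^\top .
\]
The sum thus telescopes to $\frac12\E\ip{V}{(I-R_K)V}$, which is at most $\frac12\E|V|^2$.
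\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:master}(i)}]
Fix $i$, and let $\mathcal G$ be generated by $\cF_K$ and $(v_j)_{j\ne i}$. Since $(S_K)_{ii}=\theta_i$, the variable
\[
\zeta=b_{K,i}-\sum_{j\ne i}(S_K)_{ij}v_j=\theta_iv_i+\xi_{K,i}
\]
is $\mathcal G$-measurable. By~\eqref{eq:post} and the independence of the coordinates, the conditional law of $v_i$ given $\mathcal G$ is proportional to $e^{\zeta x-\theta_ix^2/2}\nu_i(dx)$. It depends only on $\zeta$, so
\[
\E[v_i-\xi_{K,i}\mid\mathcal G]=(1+\theta_i)\E[v_i\mid\zeta]-\zeta .
\]
For real $\lambda$, the process $\exp(\sqrt{-1}\,\lambda\xi_{t,i}+\lambda^2(S_t)_{ii}/2)$ is a bounded martingale for the filtration $\sigma(v,z_1,\dots,z_t)$. Because $(S_K)_{ii}=\theta_i$ is deterministic, it follows that $\xi_{K,i}$ is $N(0,\theta_i)$ and independent of $v$. Hence $(v_i,\zeta)$ has the law of the pair $(X,\zeta)$ in~\eqref{eq:Psi}.

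The $i$th coordinate of $V$ is the conditional expectation of the last display given $\cF_K$. Its second moment is therefore at most $\Psi_{\nu_i}(\theta_i)$. Sum over $i$ and apply Proposition~\ref{prop:entropy}.
\end{proof}

\subsection{The scalar estimate}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:master}(ii)}]
Let $\nu$ be one of the $\nu_i$, with moments $m_j$. Put $G(x,y)=\exp(\sqrt\theta xy-\theta x^2/2)$ and
\[
\rho(y)=\int G(x,y)\,\nu(dx),\qquad \psi(y)=\int\bigl(xG(x,y)-\partial_xG(x,y)\bigr)\nu(dx).
\]
In~\eqref{eq:Psi}, the variable $Y=\zeta/\sqrt\theta$ has density $\rho\varphi$, and $(1+\theta)\E[X\mid\zeta]-\zeta=\psi(Y)/\rho(Y)$. Jensen's inequality gives $\rho\ge e^{-\theta/2}$, so
\[
\Psi_\nu(\theta)\le e^{\theta/2}\int\psi^2\varphi .
\]
The $L^2(\varphi)$ norms of $G(x,\cdot)$ and $\partial_xG(x,\cdot)$ are $e^{\theta x^2/2}$ and $(\theta+\theta^2x^2)^{1/2}e^{\theta x^2/2}$. Thus $\psi\in L^2(\varphi)$ when $\theta$ is small in terms of $\kappa$. The monic Hermite polynomials satisfy $\int H_j(y)G(x,y)\varphi(y)dy=\theta^{j/2}x^j$, and Parseval's identity gives
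\[
\int\psi^2\varphi=\sum_{j\ge1}\frac{\theta^j}{j!}\,(m_{j+1}-jm_{j-1})^2 .
\]
The terms with $j<r$ vanish, because the Gaussian moments satisfy $m_{j+1}=jm_{j-1}$. Since $|m_j|\le(C\sqrt j)^j$, the $j$th term is at most $(C\theta)^j$. Hence $\Psi_\nu(\theta)\le C\theta^r$ for $\theta\le\theta_0(\kappa)$. For larger $\theta$, use $\Psi_\nu(\theta)\le\E(X-\sqrt\theta Z)^2=1+\theta\le C\theta^r$.

Now consider an arbitrary procedure. Exposures can only increase as measurements are added. Stop the procedure just before the first measurement that would raise some exposure above $\theta$, and use $(a_t,c_t)=(0,0)$ from then on. By part (i) and Pinsker's inequality, the two laws of the stopped transcript are within $C\sqrt{N\theta^r}$ in total variation. The stopped transcript determines whether stopping occurred, and it equals the original transcript when it did not. So, for every event $A$,
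\[
\PP_\gamma(A)-\PP_\nu(A)\le C\sqrt{N\theta^r}+\PP_\gamma\Bigl(\max_iQ_i>\theta\Bigr).\qedhere
\]
\end{proof}

\section{Gaussian smoothing for exact measurements}\label{sec:smooth}

To prove Theorem~\ref{thm:exact}, we find a Gaussian component in a random positive fraction of the coordinates, and let it play the role of $g$.

\begin{lemma}\label{lem:split}
Let $\mu$ be as in Theorem~\ref{thm:exact}. There are positive constants $\alpha,\varepsilon,\eta_0,\kappa'$ with the following property. For each $0<\eta\le\eta_0$ there are $r$-matched laws $\nu^0,\nu^1$, with sub-Gaussian constant $\kappa'$, such that
\[
\TV\bigl(\mu,\ \alpha\mu^1+(1-\alpha)\nu^0\bigr)\le Ce^{-\varepsilon^2/(4\eta^2)}.
\]
Here $\mu^1$ is the law of $\sqrt{1-\eta^2}X+\eta Z$ for independent $X\sim\nu^1$ and $Z\sim\gamma$.
\end{lemma}

\begin{proof}
We use the following fact twice. Given a nondegenerate compact interval $J$ and numbers $\beta_0,\dots,\beta_r$, there is a polynomial $\pi$ of degree at most $r$ with $\int_Jx^j\pi=\beta_j$ for $0\le j\le r$, and $\sup_J|\pi|\le C_J\max_j|\beta_j|$.

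Let $p$ be the density of $\mu$. There is an open set $O$ with $\mu(O)=1$ on which $p$ is continuous and positive. Fix such an interval $J\subset O$. For a compact set $S$ with $J\subset S\subset O$, choose $\pi$ so that $\tilde p=p1_S+\pi1_J$ has the same moments of orders $0,\dots,r$ as $N(0,1-\eta^2)$. The required values are $\beta_j=\int_{S^c}x^jp+O(\eta^2)$. We can therefore fix $S$ so that $|\pi|\le\min_Jp$ on $J$ for all small $\eta$. Then $\tilde p$ is a probability density with $\tilde p\le2p1_S$. Let $\tilde X$ have density $\tilde p$, and let $\nu^1$ be the law of $\tilde X/\sqrt{1-\eta^2}$.

Choose $\varepsilon$ so that the closed $\varepsilon$-neighbourhood $S_\varepsilon$ of $S$ lies in $O$, and put $R=\varepsilon/\eta$. Choose $\pi'$ so that $\tilde\varphi=\varphi1_{[-R,R]}+\pi'1_{[-1,1]}$ has the same moments of orders $0,\dots,r$ as $\varphi$. Then $|\pi'|\le Ce^{-R^2/4}$ on $[-1,1]$. For small $\eta$, the function $\tilde\varphi$ is thus a probability density supported in $[-R,R]$, and $\int|\tilde\varphi-\varphi|\le Ce^{-R^2/4}$.

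Let $\tilde\mu$ be the law of $\tilde X+\eta\tilde Z$, where $\tilde Z$ is independent of $\tilde X$ and has density $\tilde\varphi$. It has the same first $r$ moments as $\gamma$, and $\TV(\tilde\mu,\mu^1)\le Ce^{-R^2/4}$. Its density is at most $2\max_Sp$ and is supported in $S_\varepsilon$, where $p$ is bounded below. Hence $\alpha\tilde\mu\le\mu$ for some $\alpha\in(0,1/2]$ not depending on $\eta$. Take $\nu^0=(\mu-\alpha\tilde\mu)/(1-\alpha)$. This law has the right moments, and it is uniformly sub-Gaussian because $\nu^0\le2\mu$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:exact}}]
We may assume that $N$ is large and that $N(\theta\log N)^r\le1$, since the bound is otherwise trivial. Apply Lemma~\ref{lem:split} with $\eta^2=\varepsilon^2/(4(r+1)\log N)$. At a cost of $CN^{-r}$ in total variation, we may assume that
\[
w_i=(1-\eta^2\beta_i)^{1/2}v_i+\eta\beta_ig_i .
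\]
Here the $\beta_i$ are i.i.d.\ Bernoulli$(\alpha)$, the vector $g$ is standard Gaussian and independent of $(\beta,v)$, and given $\beta$ the $v_i$ are independent with laws $\nu^{\beta_i}$.

Condition on $\beta$. A measurement $\ip{u}{w}$ has the form considered in Theorem~\ref{thm:master}, with $a_i=(1-\eta^2\beta_i)^{1/2}u_i$ and $c=\eta\,\beta\circ u$. If $v$ is replaced by a standard Gaussian vector, then $w$ is standard Gaussian, whatever the value of $\beta$. In this reference model the transcript therefore has law $\PP_\gamma$ and is \emph{independent of $\beta$}.

Let $U$ be the range of $P$. Suppose that $\max_iP_{ii}\le\theta$ and that
\begin{equation}\label{eq:mask}
|\beta\circ u|^2\ge\tfrac\alpha2|u|^2\qquad\text{for all }u\in U.
\end{equation}
For $u\in U$ we then have $a_i^2\le u_i^2\le\theta|u|^2\le2\theta|c|^2/(\alpha\eta^2)$. So $c\mapsto a_i$ is a well-defined linear functional on $\beta\circ U$, and its representing vector is admissible in~\eqref{eq:exposure}. It follows that
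\[
Q_i\le\frac{2\theta}{\alpha\eta^2}\le C\theta\log N .
\]

It remains to bound the probability that~\eqref{eq:mask} fails in the reference model. There we may fix $U$, with $\max_iP_{ii}\le\theta$, and average over $\beta$. Let $p_i$ be the $i$th column of $P$. Condition~\eqref{eq:mask} says that $\sum_i\beta_ip_ip_i^\top$, as an operator on $U$, has smallest eigenvalue at least $\alpha/2$. The summands are independent and positive semidefinite with norm at most $\theta$, and the sum has mean $\alpha I_U$. By the matrix Chernoff inequality \citep[Theorem~1.1]{Tropp}, the condition fails with probability at most $Ne^{-\alpha/(8\theta)}$. This is at most $CN^{-r}$, since $\theta\le N^{-1/r}$.

Apply Theorem~\ref{thm:master}(ii) conditionally on $\beta$, and average. The errors $CN^{-r}$ are absorbed by the first term of the bound, because $\theta\ge1/N$.
\end{proof}

\section{Proofs for matrix--vector algorithms}\label{sec:matvec}

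\subsection{Total variation bounds: Proof of Theorem~\ref{thm:matvec}}

We regard the $N=Ln^2$ matrix entries as one vector, so that each product consists of $n$ linear measurements.

\begin{proof}[\textbf{Proof of parts (a), (b) and (c)}]
(a) A given entry appears in one coordinate of each product with its matrix, with a coefficient of size at most $M/\sqrt n$. Its exposure is therefore at most $kM^2/(n\eta^2)$. Apply Theorem~\ref{thm:master} and Pinsker's inequality.

(b) Fix an entry of one matrix, and let $E$ be the matrix with a one in that position and zeros elsewhere. Let $\Pi_t$ and $\Pi_t'$ be the projections onto the spans of the vectors multiplied in round $t$ by this matrix and by its transpose, respectively. Put $H_0=0$ and
\begin{equation}\label{eq:H}
H_t=E\Pi_t+\Pi'_tE(I-\Pi_t).
\end{equation}
Then $H_t\Pi_t=E\Pi_t$ and $\Pi_t'H_t=\Pi_t'E$, so $H_t$ and $E$ have the same products in round $t$. The squared Frobenius norm of $H_t$ is at most $2\Lambda$.

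In round $t$ the matrix is $W+\eta(G_1+\dots+G_t)$, where the $G_s$ are standard Gaussian matrices. Shifting each $G_s$ by $(H_s-H_{s-1})/\eta$ therefore changes all answers in the same way as shifting $W$ by $E$. The exposure is at most $8T\Lambda/\eta^2$, and Theorem~\ref{thm:master}(ii) applies.

(c) Treat all the products as a single round. The matrix~\eqref{eq:H} is then the orthogonal projection of $E$ onto the span of the measurements. Hence $\max_iP_{ii}\le2\Lambda$, and Theorem~\ref{thm:exact} applies.
\end{proof}

Both of our lower bounds follow from the next lemma.

\begin{lemma}\label{lem:lower}
Let $\mu$ be $r$-matched, with $(r+1)$th moment different from that of $\gamma$. Let $\lambda_1,\dots,\lambda_m\ge0$ satisfy $\frac1m\sum_j\lambda_j^{r+1}\ge c_1>0$ and $\frac1m\sum_j\lambda_j^{r+2}\le C_1$. Let
\[
Y=m^{-1/2}\sum_{j\le m}\lambda_jw_j+\eta Z,
\]
where $0\le\eta\le1$ and $Z\sim\gamma$ is independent of the i.i.d.\ variables $w_j$. Consider $J$ independent copies of $Y$. For $m\ge C$, their joint laws for $w_j\sim\mu$ and for $w_j\sim\gamma$ are at total variation distance at least $c\min\{1,\sqrt J\,m^{-(r-1)/2}\}$. The constants depend on $\mu,r,c_1,C_1$.
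\end{lemma}

\begin{proof}
Near zero, the characteristic function of $\mu$ is $\exp(-t^2/2+\beta t^{r+1}+O(|t|^{r+2}))$, for some complex $\beta\ne0$. We have $\max_j\lambda_j=o(\sqrt m)$. Hence the ratio of the two characteristic functions of $Y$ at $t=1$ is
\[
\exp\Bigl(\beta m^{-(r+1)/2}\sum_j\lambda_j^{r+1}+O(m^{-r/2})\Bigr).
\]
The Gaussian characteristic function at $t=1$ is bounded below. So there is a set $A$ whose probabilities $p,p'$ under the two laws of $Y$ satisfy $p-p'\ge cm^{-(r-1)/2}$.

Put $\Delta=\min\{p-p',J^{-1/2}\}$. From each copy of $Y$, generate a random sign with conditional mean
\[
\frac{\Delta}{p-p'}\Bigl(1_A(Y)-\frac{p+p'}2\Bigr).
\]
Under the two laws, the signs are i.i.d.\ with means $\pm\Delta/2$. Let $S$ be their sum. Then
\[
\E\sin(S/\sqrt J)=\pm\operatorname{Im}\bigl(\cos J^{-1/2}+\sqrt{-1}\,\tfrac\Delta2\sin J^{-1/2}\bigr)^J .
\]
The complex number on the right has modulus at least $\cos1$, and its argument lies between $c\sqrt J\Delta$ and $1$. The two expectations therefore differ by at least $c\sqrt J\Delta$.
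\end{proof}

\begin{proof}[\textbf{Proof of part (d)}]
Divide $\{1,\dots,n\}$ into $k$ blocks of size $m=n/k$. Take $k$ vectors that are constant on the blocks, with block values given by the rows of a Hadamard matrix. They span the block-constant vectors, which have leverage $k/n$. In each row of $W$, the $k$ answers are an orthogonal transformation of the $k$ normalized block sums $m^{-1/2}\sum_jw_j$, plus the noise. Inverting this transformation gives $nk$ independent copies of the variable $Y$ of Lemma~\ref{lem:lower}, with all $\lambda_j=1$. Finally, $nk\,m^{-(r-1)}=n^2(k/n)^r$.
\end{proof}

\subsection{Lipschitz algorithms: Proof of Theorem~\ref{thm:lip}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lip}}]
At most $k$ matrices are used. Let $\mathcal O$ be the event that all of them have operator norm at most $C\sqrt n$. Under either law, $\mathcal O$ fails with probability at most $2ke^{-n}$ \citep[Theorem~4.4.5]{Vershynin}.

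\emph{Bounded case.} Suppose first that each $\Phi_t$ takes values in $[-M,M]^n$. Put $\eta=Mn^{-1/6}$. Let $u^\eta$ be the iteration in which $\eta z_t$ is added to the $t$th product, where the $z_t\in\R^n$ are independent standard Gaussian vectors. Consider two values of $(W,z)$, both with $W\in\mathcal O$, and write $\Delta$ for differences. Then
\[
|\Delta u^\eta_t|\le M\|\Delta W\|_{\mathrm F}+C\,|\Delta(u^\eta_1,\dots,u^\eta_{t-1})|+\eta|\Delta z_t| .
\]
Iterating this inequality has two consequences. First, under either law,
\begin{equation}\label{eq:stab}
\E|\phi(u^\eta)-\phi(u)|\le C^k\eta .
\end{equation}
Second, $\phi(u^\eta)$ is a Lipschitz function of $(W,z)$ on $\mathcal O$, with constant $\tau=C^kM/\sqrt n$, where we take $C\ge1$. Extend it to a $\tau$-Lipschitz function with values in $[0,1]$, and let $m$ be the Gaussian mean of the extension. Gaussian concentration gives
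\[
\E_\gamma\exp\Bigl(\frac{(\phi(u^\eta)-m)^2}{4\tau^2}\Bigr)\le3+2ke^{-n}e^{1/(4\tau^2)}\le3+2k .
\]
By Theorem~\ref{thm:matvec}(a) with $r=2$, the relative entropy between the two laws of $u^\eta$ is at most $Ck^3M^4\eta^{-4}=Ck^3n^{2/3}$. The entropy inequality $\E_\mu Y\le\KL+\log\E_\gamma e^Y$ now gives
\[
\E_\mu(\phi(u^\eta)-m)^2\le4\tau^2\bigl(Ck^3n^{2/3}+\log(3+2k)\bigr)\le C^kM^2n^{-1/3}.
\]
The same bound holds under $\gamma$. Together with~\eqref{eq:stab}, this proves the theorem in the bounded case.

\emph{General case.} Let $\bar u$ be the iteration in which each $\Phi_t$ is followed by the projection onto $[-M,M]^n$. The projected maps are still $C_0$-Lipschitz. We can compare the two recursions by applying the projection error either along $u$ or along $\bar u$. On $\mathcal O$ this gives
\begin{equation}\label{eq:clip}
n^{-1/2}|u-\bar u|\le C^k\min\{e_M(u),e_M(\bar u)\}.
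\end{equation}
Put $\varepsilon_M=\E_\gamma\min\{1,e_M(u)\}$. The function $e_M$ is $kC_0n^{-1/2}$-Lipschitz, so~\eqref{eq:clip} gives $\E_\gamma\min\{1,e_M(\bar u)\}\le C^k(\varepsilon_M+e^{-n})$. Applying the bounded case to $\min\{1,e_M\}/(kC_0)$, we obtain
\[
\E_\mu\min\{1,e_M(\bar u)\}\le C^k(\varepsilon_M+Mn^{-1/6}).
\]
By~\eqref{eq:clip}, a bound of the same form holds for $\E|\phi(u)-\phi(\bar u)|$ under either law. Applying the bounded case to $\phi(\bar u)$ completes the proof.
\end{proof}

\section{Proofs for ReLU networks}\label{sec:relu}

In this section $\Win,\wout$ and $W^{(\ell)}$ denote the initial parameters, and $X^{(\ell)}_s=\sigma(F^{(\ell)}_s)$. Constants may depend on $L,T,d,r,C_0,\mu,\mu_0$ and the inputs. Substituting~\eqref{eq:sgd} into the two passes gives
\begin{equation}\label{eq:passes}
\begin{aligned}
F^{(1)}_s&=\Win\bar x_s-\sum_{t<s}\chi_{s,t}\ip{\bar x_t}{\bar x_s}\,\delta^{(1)}_t,\\
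F^{(\ell+1)}_s&=n^{-1/2}W^{(\ell)}X^{(\ell)}_s-\sum_{t<s}\chi_{s,t}\,n^{-1}\ip{X^{(\ell)}_t}{X^{(\ell)}_s}\,\delta^{(\ell+1)}_t,\\
q^{(L)}_s&=\wout-\sum_{t<s}\chi_{s,t}X^{(L)}_t,\\
q^{(\ell)}_s&=n^{-1/2}(W^{(\ell)})^\top\delta^{(\ell+1)}_s-\sum_{t<s}\chi_{s,t}\,n^{-1}\ip{\delta^{(\ell+1)}_t}{\delta^{(\ell+1)}_s}\,X^{(\ell)}_t .
\end{aligned}
\end{equation}
The history is thus a function of the transcript of a matrix--vector algorithm with seed $(\Win,\wout)$ and $2(L-1)T$ exact products. To apply Theorem~\ref{thm:matvec}(c), we need only bound the leverage when the hidden weights are Gaussian.

\subsection{Leverage in the Gaussian network}

\begin{proposition}\label{prop:lev}
Let $\mu=\gamma$. With probability $1-O(n^{-r})$, for every $1\le\ell<L$, the spans of the two lists $(X^{(\ell)}_s)_{s\le T}$ and $(\delta^{(\ell+1)}_s)_{s\le T}$ have leverage at most $C\log n/n$.
\end{proposition}

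\begin{proof}
We say that an event is \emph{likely} if it has probability $1-O(n^{-r})$. Call a vector $u$ \emph{tame} if $|u|\le C\sqrt n$ and $\|u\|_\infty\le C\sqrt{\log n}$. Call a list of vectors \emph{separated} if each is at distance at least $c\sqrt n$ from the span of its predecessors.

Let $Y$ be a matrix whose columns form a separated list of at most $T$ tame vectors. Then $Y^\top Y/n$ has bounded norm and determinant bounded below, so
\begin{equation}\label{eq:gram}
\|(Y^\top Y)^{-1}\|_{\mathrm{op}}\le C/n .
\end{equation}
It follows that the span of the columns has leverage at most $C\log n/n$. We show by induction over the products, in chronological order, that it is likely that all computed vectors are tame and all the lists are separated. The constants change at each of the boundedly many stages. While all vectors are tame, the predictions $f_t$ and the coefficients in the sums in~\eqref{eq:passes} are bounded.

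\emph{Step 1: one product.} Write $A=n^{-1/2}W^{(\ell)}$, and consider a forward product $Ax$. Backward products are treated in the same way, with $A^\top$ in place of $A$. Assume that all earlier vectors and answers are tame, that $x$ is tame, and that both lists for $A$ are separated, with $x$ included.

Let the columns of $Y$ and $Y'$ be the vectors previously multiplied by $A$ and $A^\top$, and let $\Pi,\Pi'$ project onto their spans. Given the past, the matrix $(I-\Pi')A(I-\Pi)$ has the same law as if $A$ were an independent copy. This is the Gaussian conditioning argument used in Lemma~\ref{lem:reduce}; see also \citet{BM}. Therefore
\[
Ax=(AY)(Y^\top Y)^{-1}Y^\top x+Y'(Y'^\top Y')^{-1}(A^\top Y')^\top(I-\Pi)x+\rho\,(I-\Pi')z .
\]
Here $\rho=n^{-1/2}|(I-\Pi)x|\in[c,C]$, and $z$ is a standard Gaussian vector independent of the past, defined on an enlarged space. By~\eqref{eq:gram}, the first two terms are linear combinations of earlier tame vectors with bounded coefficients. So the new vector $F^{(\ell+1)}_s$ in~\eqref{eq:passes} has the form
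\[
m+\rho z-\rho\Pi'z,
\]
where $m$ is tame and determined by the past. It is likely that $z$ is tame and that $|\Pi'z|\le C\sqrt{\log n}$. The leverage bound for $\Pi'$ then gives $\rho\|\Pi'z\|_\infty\le C\log n/\sqrt n\le1$. In particular, the answer and the new vector are tame.

Now let $I$ be any set of at least $cn$ coordinates that is determined by the past. Since $|m|^2\le Cn$, at least half of the $j\in I$ have $|m_j|\le C'$. For these $j$, the variables $m_j+\rho z_j$ are conditionally independent. Each exceeds $2$ with probability bounded below, and each is less than $-2$ with probability bounded below. By Hoeffding's inequality, the following is likely:
\begin{equation}\label{eq:count}
\text{the new vector is $\ge1$ on at least $c'n$ coordinates of $I$, and $\le-1$ on at least $c'n$ of them.}
\end{equation}

\emph{Step 2: the first layer.} It is likely that $\wout$ and all the $\Win\bar x_s$ are tame. By~\eqref{eq:passes}, $F^{(1)}_s$ and $q^{(L)}_s$ are then tame whenever the earlier vectors are.

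Consider the open cone of those $u\in\R^{d+2}$ with $\ip{u}{\bar x_s}>0$ and $\ip{u}{\bar x_t}<0$ for all $t<s$. The inputs are distinct unit vectors, so this cone contains $(x_s,-1+\varepsilon)$ for small $\varepsilon>0$. As $\mu_0$ has a positive density near zero, it is likely that at least $cn$ rows $u$ of $\Win$ lie in the cone and satisfy $\ip{u}{\bar x_s}\ge c$.

For such a row $j$, induction on $t$ in~\eqref{eq:passes} shows that $X^{(1)}_{t,j}=\delta^{(1)}_{t,j}=0$ for all $t<s$. Hence $X^{(1)}_{s,j}\ge c$. It follows that $X^{(1)}_s$ is at distance at least $c\sqrt n$ from the span of its predecessors.

\emph{Step 3: the other layers.} For $2\le\ell<L$, let $I^{(\ell)}_0$ contain all $n$ coordinates. Let $I^{(L)}_0=\{j:|\wout_j|\ge c\}$, which is likely to have at least $cn$ elements. For $2\le\ell\le L$, define
\[
I^{(\ell)}_s=\{j\in I^{(\ell)}_{s-1}:F^{(\ell)}_{s,j}\le-1\},\qquad J^{(\ell)}_s=\{j\in I^{(\ell)}_{s-1}:F^{(\ell)}_{s,j}\ge1\}.
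\]
Apply~\eqref{eq:count} with $I=I^{(\ell)}_{s-1}$ to the product that gives $F^{(\ell)}_s$. Inductively, it is likely that both sets have at least $cn$ elements.

For $t<s$, the vectors $X^{(\ell)}_t$ and $\delta^{(\ell)}_t$ vanish on $J^{(\ell)}_s$. On this set $X^{(\ell)}_s\ge1$, so $X^{(\ell)}_s$ is at distance at least $c\sqrt n$ from the span of its predecessors.

On the same set, $\delta^{(\ell)}_s=q^{(\ell)}_s$. If $\ell=L$, then $q^{(L)}_{s}=\wout$ on $J^{(L)}_s$, and these coordinates have absolute value at least $c$. If $\ell<L$, apply~\eqref{eq:count} with $I=J^{(\ell)}_s$ to the backward product that gives $q^{(\ell)}_s$. This is allowed because $J^{(\ell)}_s$ was determined in the preceding forward pass. In both cases $\delta^{(\ell)}_s$ is at distance at least $c\sqrt n$ from the span of its predecessors.

Each vector is therefore tame, and separated from its predecessors, before it is used in a product. This is the hypothesis of Step 1, so the induction is complete.
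\end{proof}

\subsection{Proof of Theorem~\ref{thm:relu}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:relu}}]
By Proposition~\ref{prop:lev} and Theorem~\ref{thm:matvec}(c) with $\lambda=C\log n/n$,
\[
\TV(\mathbb H_\mu,\mathbb H_\gamma)\le C\sqrt{n^2(\log^2n/n)^r}+Cn^{-r},
\]
which gives~\eqref{eq:reluup}.

For the lower bound, note that $\Win$ is part of the history and has the same law in both models. Given $\Win$, the $n$ coordinates of $F^{(2)}_1$ are independent copies of the variable $Y$ in Lemma~\ref{lem:lower}, with $m=n$, $\eta=0$ and $\lambda_j=X^{(1)}_{1,j}$. The $\lambda_j$ are i.i.d., non-negative, sub-Gaussian and not almost surely zero. By the law of large numbers, they satisfy the conditions of the lemma with probability tending to one. Taking $J=n$ gives~\eqref{eq:relulow}.

Finally, let $r\ge3$. Under either law, with probability tending to one, every block of $\Theta_1$ has operator norm at most $C\sqrt n$. If this holds for $\Theta_1,\dots,\Theta_s$, then all vectors in the first $s$ passes have norm at most $C\sqrt n$, and $|f_t|\le C$ for $t\le s$. By~\eqref{eq:sgd}, it then holds for $\Theta_{s+1}$ with a larger constant. So with probability tending to one, both trained networks are $C_*$-Lipschitz on $\mathcal S^d$, for a fixed $C_*$.

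Given $\varepsilon>0$, choose a finite $\varepsilon$-net of $\mathcal S^d$ that avoids $x_1,\dots,x_T$. Append its points to the inputs, and use the parameters $\Theta_{T+1}$ for all of them. This is again of the form~\eqref{eq:sgd}. By~\eqref{eq:reluup}, the two networks can be coupled to agree on the net with probability tending to one. Their sup-norm distance is then at most $2C_*\varepsilon$, with probability tending to one. Letting $\varepsilon$ tend to zero slowly enough with $n$ completes the proof.
\end{proof}

\end{document}
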